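\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\supp{\mathrm{supp}}

\title{Radon transforms along fractal measures and applications to $L^2$-flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an averaging operator satisfying the curvature condition of Christ, Nagel, Stein and Wainger remains $L^p$-improving when Lebesgue measure on the parameter space is replaced by a fractal measure. This may be any measure that is uniformly non-concentrated near hyperplanes, any non-atomic self-conformal measure on the line, or any affinely irreducible self-similar measure. No Fourier decay, doubling or separation is assumed. We give two applications:
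\begin{enumerate}
\item The image $\sigma$ of such a measure on a non-degenerate submanifold of $\R^d$ satisfies
$$\int_{B(0,R)}|\widehat\sigma(\xi)|^{2n}\,d\xi\leq CR^{db^{n}}\qquad (n,R\geq 1)$$
for some $b<1$. This answers questions of Algom and Khalil and of Algom and Orponen.
\item The theorem of Ricci and Stein on analytic submanifolds of Lie groups holds for these measures.
\end{enumerate}
We also show that $L^2$-flattening need not survive lifting to the parabola, which answers a further question of Algom and Orponen.
\end{abstract}

\section{Introduction}
A classical problem in harmonic analysis, raised by Stein \cite{Stein}, is to decide when averaging against a singular measure improves integrability. For smooth measures on families of submanifolds the answer is a curvature condition, found by Christ, Nagel, Stein and Wainger \cite{CNSW}. Their method does not apply directly to fractal measures, whose Fourier transforms need not decay at all. We show that the same condition nevertheless suffices for a large class of fractal measures.

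Let $V\subset\R^d\times\R^k$ be open, let $\gamma:V\to\R^d$ have invertible derivative in the first variable, and let $\psi\in C_c(V)$. For a probability measure $\mu$ on $\R^k$ put
$$T_\mu f(x)=\int f(\gamma(x,t))\,\psi(x,t)\,d\mu(t).$$
We call a compactly supported probability measure $\mu$ \emph{$\epsilon$-non-concentrated} if
\begin{equation}\label{eq:nc}
\mu\big(B(x,r)\setminus W^{(\epsilon r)}\big)\geq\epsilon\,\mu(B(x,r))
\end{equation}
for all $x\in\supp(\mu)$, all $0<r\leq\epsilon$ and all affine hyperplanes $W$ through $x$. Here $W^{(s)}$ is the open $s$-neighbourhood of $W$. We prove the following two theorems.

\begin{thm}\label{thm:main}
Suppose that $\gamma$ is curved at every point of $\supp(\psi)$, and let $\epsilon\in(0,1)$. Then there exist $q>2$ and $C>0$ such that
$$\|T_\mu f\|_{q}\leq C\|f\|_2$$
for every $\epsilon$-non-concentrated measure $\mu$ and every $f\in L^2(\R^d)$.
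\end{thm}

\begin{thm}\label{thm:ifs}
Suppose that $\gamma$ is curved at every point of $\supp(\psi)$. Let $\mu$ be a non-atomic self-conformal measure on $\R$ or an affinely irreducible self-similar measure on $\R^k$. Then $T_\mu$ is bounded from $L^2$ to $L^q$ for some $q>2$.
\end{thm}

The remaining terms are defined in Section \ref{sec:prelim}. The operator $T_\mu$ is bounded on $L^1$ and $L^\infty$. By interpolation, the conclusion therefore says that $T_\mu$ is \emph{$L^p$-improving}: for each $1<p<\infty$ it maps $L^p$ into $L^q$ for some $q>p$. For smooth $\gamma$ and Lebesgue measure, curvature is necessary for this as well as sufficient \cite{CNSW}. Tao and Wright \cite{TW} found the exponents for curves, up to endpoints. We make no attempt to optimise $q$.

The closest results for fractal measures concern convolution. Oberlin \cite{Oberlin} proved that the Cantor--Lebesgue measure is $L^p$-improving. This was extended to other Cantor measures in \cite{BJJ,Christ,DHR}, and by Hare \cite{Hare} to equicontractive self-similar measures and certain self-affine measures. In a nonlinear setting, Cladek and Tao \cite{CT} proved expansion estimates for pairs of Ahlfors regular sets.

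Our starting point is an idea of Baker \cite{Baker}, which builds on \cite{GSSY}. Baker covers the alphabet of an iterated function system by \emph{overlapping} subsets, each containing a well spread family of digits, and shares the weight of each digit among the subsets containing it. This writes the stationary measure as an average of measures that are non-concentrated at every scale. We apply the same device to balls in place of digits, at every scale in turn (Proposition \ref{prop:dis}). The result is a nested family of small pieces of $\mu$, all non-concentrated with the same constant. Restrictions of $\mu$ to balls or cubes need not have this property.

We use these pieces to prove an entropy inequality, which handles the case where $t\mapsto\gamma(x,t)$ is a submersion. We then use them again to localise, and reduce the general case to this one. Passing from a norm inequality to an entropy inequality is a standard device (see \cite{CC}). The reduction, by iterating the operator and splitting according to the size of a Jacobian, follows \cite{CNSW}.

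\subsection{Applications}
\subsubsection{Flattening on manifolds}
A probability measure $\sigma$ on $\R^d$ is \emph{$L^2$-flattening} if for every $\delta>0$ there is an $n$ such that $\int_{B(0,R)}|\widehat\sigma|^{2n}\ll R^\delta$ for $R\geq1$. Rossi and Shmerkin \cite{RS} established flattening for uniformly perfect measures on the line. These are the measures, other than point masses, for which there are $D>1>\beta$ with $\mu(B(x,r))\leq\beta\mu(B(x,Dr))$ whenever $\supp(\mu)\not\subset B(x,Dr)$. They include all Ahlfors regular measures of positive dimension. Khalil \cite{Khalil} proved flattening on $\R^k$ for uniformly affinely non-concentrated measures, by which we mean that
\begin{equation}\label{eq:khalil}
\mu(W^{(\delta r)}\cap B(x,r))\leq\phi(\delta)\,\mu(B(x,r)),\qquad \lim_{\delta\to0}\phi(\delta)=0,
\end{equation}
for all $x\in\supp(\mu)$, $r\leq1$ and hyperplanes $W$. Both conditions imply \eqref{eq:nc} for some $\epsilon$. Khalil also treats a weaker condition, allowing a dilated ball on the right and some exceptional points and scales. We do not consider that condition here.

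Measures on proper submanifolds violate \eqref{eq:khalil}, because they concentrate near tangent planes. Algom and Khalil \cite{AK} proved flattening for self-similar measures on $\R$ pushed onto non-degenerate curves, and asked about Ahlfors regular measures. Algom and Orponen \cite{AO} proved it for uniformly perfect measures on planar $C^2$ graphs with positive curvature. In \cite[Section 1.1]{AO} they pose the following problems:
\begin{enumerate}
\item Find a common generalisation of their theorem and Khalil's.
\item Extend their theorem to curves in every dimension.
\item Decide whether a uniformly affinely non-concentrated measure is flattening once lifted to the paraboloid or another curved hypersurface.
\item Decide whether the lift of every flattening measure is flattening.
\end{enumerate}
The next theorem resolves the first three, with a stronger conclusion. Section \ref{sec:examples} shows that the answer to the fourth is no, and that the exponential rate in \eqref{eq:flat} cannot be improved.

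\begin{thm}\label{thm:flat}
Let $\mu$ be as in Theorem \ref{thm:main} or \ref{thm:ifs}. Let $F$ be a smooth map from a neighbourhood of $\supp(\mu)$ to $\R^d$ whose partial derivatives of positive order span $\R^d$ at every point. Then convolution with the pushforward $\sigma=F\mu$ is $L^p$-improving, and there exist $C>0$ and $b\in(0,1)$ such that
\begin{equation}\label{eq:flat}
\int_{B(\xi,R)}|\widehat\sigma|^{2n}\leq CR^{db^n}\qquad\text{for all }n\geq1,\ R\geq1,\ \xi\in\R^d.
\end{equation}
The same holds for $F(t)=(t,\varphi(t))$ when $k=1$, $\varphi\in C^2$ and $\varphi''$ does not vanish.
\end{thm}

\begin{proof}
Put $\gamma(x,t)=x-F(t)$. Given $t_0$, choose indices $j_i$ and multi-indices $\alpha_i$ such that the vectors $\partial^{\alpha_i}\partial_{j_i}F(t_0)$, $1\leq i\leq d$, form a basis. Up to sign,
$$\Delta=\det\big(\partial_{j_1}F(t_1),\ldots,\partial_{j_d}F(t_d)\big)$$
is one of the minors in Section \ref{sec:curv}, and $\partial_{t_1}^{\alpha_1}\cdots\partial_{t_d}^{\alpha_d}\Delta\neq0$ at $(t_0,\ldots,t_0)$. So $\gamma$ is curved. For the $C^2$ graph use $\Delta=\varphi'(t_2)-\varphi'(t_1)$ and $l=1$.

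Our theorems now bound the $L^q$ norm of $\sigma*f$ on a unit cube by the $L^2$ norm of $f$ on a fixed enlargement of that cube. Since $q>2$, summing over cubes gives $\|\sigma*f\|_q\ll\|f\|_2$.

By duality, $\|\sigma*f\|_2\leq A\|f\|_p$ for some $p\in(1,2)$ and $A\geq 1$. Put $b=2(1-1/p)$ and define $p_j$ by $1-1/p_j=b^j/2$. Interpolating with the $L^1$ bound gives $\|\sigma*f\|_{p_j}\leq A^{b^j}\|f\|_{p_{j+1}}$. Hence
$$\|\sigma^{*n}*f\|_2\leq A^{1/(1-b)}\|f\|_{p_n}.$$
Take $f(x)=R^d\chi(Rx)e^{2\pi i\xi\cdot x}$, where $\chi$ is a Schwartz function with $\widehat\chi\geq1$ on the unit ball. Then $\|f\|_{p_n}^2\ll R^{db^n}$, and Plancherel's theorem gives \eqref{eq:flat}.
\end{proof}

\subsubsection{Convolution on Lie groups}
Ricci and Stein \cite{RSt} showed that a smooth measure on an analytic submanifold of a Lie group is $L^p$-improving unless the submanifold lies in a coset of a proper Lie subgroup. Our theorems give the same criterion for fractal measures. We use a left Haar measure.

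\begin{thm}\label{thm:lie}
Let $\mu$ be as in Theorem \ref{thm:main} or \ref{thm:ifs}, and let $U$ be a connected open set containing $\supp(\mu)$. Let $G$ be a connected Lie group and $F:U\to G$ a real analytic map. The operator $Tf(x)=\int f(xF(t))\,d\mu(t)$ is bounded from $L^2(G)$ to $L^q(G)$ for some $q>2$ if and only if the elements $F(t)F(s)^{-1}$, $s,t\in U$, generate the abstract group $G$.
\end{thm}

\begin{proof}
Suppose that they generate $G$, and put $\Pi_N=F(t_1)F(s_1)^{-1}\cdots F(t_N)F(s_N)^{-1}$. The sets $\Pi_N(U^{2N})$ cover $G$, so one of them has positive measure. By Sard's theorem $\Pi_N$ is somewhere a submersion. Thus some maximal minor of its derivative, taken in a left-invariant frame, is a non-zero analytic function on $U^{2N}$. Such a function vanishes to infinite order nowhere. Hence $\gamma(x,t)=xF(t)$ is curved everywhere in local coordinates. Our theorems give the estimate on a ball, and we sum over a cover of $G$ by left translates of this ball with bounded overlap.

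Suppose instead that they generate a proper subgroup $H$. Being path connected, $H$ is a Lie subgroup, possibly not closed, of some codimension $c\geq1$. Let $H_0$ be a compact neighbourhood of the identity in $H$, and let $B_\delta$ be the $\delta$-ball about the identity in $G$. The set $F(\supp(\mu))$ is a compact subset of a coset of $H$. So $B_\delta H_0$ and $E=B_\delta H_0F(\supp(\mu))$ both have measure comparable to $\delta^c$. Since $T1_E\geq1$ on $B_\delta H_0$, letting $\delta\to0$ excludes every $q>2$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
Here we complete the definitions, recall some facts about entropy, and construct the disintegration.

\subsection{Notation}
We write $A\ll B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. The ball $B(x,r)$ is open and $\overline B(x,r)$ is its closure. We write $|E|$ for the Lebesgue measure of $E$, and $C_d$ for constants depending only on $d$. Finally, $\M$ is the set of $d\times k$ matrices $B$ satisfying $|v|/2\leq|B^{T}v|\leq2|v|$ for all $v\in\R^d$.

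\subsection{Curvature and fractal measures}\label{sec:curv}
Let $\gamma$ be of class $C^{l+1}$ with $l\geq1$, and write $\gamma_t=\gamma(\cdot,t)$. Fix $(x_0,t_0)\in V$. For $\tau=(t_1,s_1,\ldots,t_N,s_N)$ near $\tau_0=(t_0,\ldots,t_0)$ and $x$ near $x_0$, use local inverses to define
$$\Gamma_N(x,\tau)=\gamma_{s_N}^{-1}\circ\gamma_{t_N}\circ\cdots\circ\gamma_{s_1}^{-1}\circ\gamma_{t_1}(x).$$
We say that $\gamma$ is \emph{curved} at $(x_0,t_0)$ if, for some $N$, some $d\times d$ minor $\Delta$ of $\partial_\tau\Gamma_N$ satisfies $\partial_\tau^\beta\Delta(x_0,\tau_0)\neq0$ for some $|\beta|\leq l$. For smooth $\gamma$ we allow any $l$. The condition is then a form of the Jacobian condition of \cite{CNSW}, where it is shown to be equivalent to a bracket condition of H\"ormander type.

Let $\mu=\sum_ap_a\varphi_a\mu$ be the stationary measure of finitely many contractions $\varphi_a$ with positive weights $p_a$. It is \emph{self-similar} if the $\varphi_a$ are similarities of $\R^k$, and \emph{affinely irreducible} if no hyperplane contains its support. It is \emph{self-conformal} on $\R$ if the $\varphi_a$ are $C^{1+\alpha}$ maps of an interval with non-vanishing derivative. No separation is assumed. The following is contained in \cite[Theorems 1.1 and 1.2]{Baker}.

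\begin{thm}[Baker]\label{thm:baker}
Let $\mu$ be as in Theorem \ref{thm:ifs}. There exist $C,\alpha>0$ and a disintegration $\mu=\int\mu_\omega\,d\P(\omega)$ into probability measures such that every $\mu_\omega$ satisfies \eqref{eq:khalil} with $\phi(\delta)=C\delta^\alpha$.
\end{thm}

\subsection{Entropy}
For a probability density $\rho$ on $\R^d$, let $h(\rho)=-\int\rho\log\rho$ be its entropy and $\I(\rho)=\int|\nabla\rho|^2/\rho$ its Fisher information. We write $h(Y)$ for the entropy of the density of $Y$. Let $g_s$ be the centred Gaussian density with covariance $s^2I$. We use the following standard facts (see \cite{CoT}).
\begin{itemize}
\item If $\rho$ vanishes outside $E$ then $h(\rho)\leq\log|E|$. Also $h(\rho*g_s)\geq h(g_s)\geq0$ for $s\geq1$.
\item $\I$ is convex and translation invariant. Hence, for every probability measure $\rho$, the quantity $\I(\rho*g_s)$ is non-increasing in $s$ and is at most $d/s^2$.
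\item If $\rho$ is bounded and compactly supported then de Bruijn's identity holds:
$$h(\rho*g_s)-h(\rho)=\int_0^su\,\I(\rho*g_u)\,du.$$
\item Relative entropy $D(\cdot\|\cdot)$ obeys the chain rule and Pinsker's inequality $\sup_A|\nu(A)-\nu'(A)|^2\leq D(\nu\|\nu')/2$.
\end{itemize}
The Wasserstein distance $\mathcal W(\nu,\nu')$ is the supremum of $|\int f\,d\nu-\int f\,d\nu'|$ over $1$-Lipschitz functions $f$.

\subsection{A nested disintegration framework}
Let $\omega=(\omega_0,\omega_1,\ldots)$ be a sequence of random elements of a Euclidean space, with law $\P$. Let $\F_n$ be the $\sigma$-algebra generated by $\omega_0,\ldots,\omega_n$. Let $Z=Z(\omega)$ be a bounded random vector in $\R^k$ with law $\mu$, and put $z_n=\E[Z|\F_n]$. We call $(\omega,Z)$ a \emph{$K$-regular disintegration} of $\mu$ with scales $r_n>0$ if $2\leq r_n/r_{n+1}\leq K$ and, almost surely,
\begin{equation}\label{eq:reg}
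|Z-z_n|\leq r_n,\qquad \mathrm{Cov}(Z|\F_n)\geq K^{-2}r_n^2I
\end{equation}
for all $n\geq0$. For each $n$, the conditional laws of $Z$ given $\F_n$ are small pieces, possibly overlapping, whose average is $\mu$. We will use two immediate properties.
\begin{itemize}
\item Conditioning on $\F_m$ gives a $K$-regular disintegration with scales $r_{m+n}$.
\item Taking $j$ independent copies gives a $\sqrt jK$-regular disintegration of the product measure $\mu^{j}$, with scales $\sqrt j\,r_n$.
\end{itemize}

\begin{prop}\label{prop:dis}
Every $\epsilon$-non-concentrated measure on $\R^k$ has a $K$-regular disintegration, where $K$ and the scales depend only on $\epsilon$ and $k$.
\end{prop}

\begin{proof}
For $x,y\in\supp(\mu)$ and $s>0$ put
$$w_s(x,y)=1_{\{|x-y|<s\}}\left(\frac1{\mu(B(x,s))}+\frac1{\mu(B(y,s))}\right).$$
The ball $B(x,s)$ is a union of $M=M(k)$ Borel sets of diameter less than $s$. If $y$ lies in one of these sets, $A$ say, then $A\subset B(y,s)$. Hence $\int_A\mu(B(y,s))^{-1}d\mu(y)\leq1$, and so $\int w_s(x,y)\,d\mu(y)\leq M+1$. Put $c=1/(M+2)$ and define a Markov kernel by
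$$P_s(x,dy)=c\,w_s(x,y)\,\mu(dy)+\Big(1-c\int w_s(x,\cdot)\,d\mu\Big)\delta_x(dy).$$
As $w_s$ is symmetric, $P_s$ preserves $\mu$. Moreover $P_s(x,\cdot)$ is carried by $B(x,s)$, and
\begin{equation}\label{eq:minor}
P_s(x,\cdot)\geq c\,(\delta_x+\mu_{x,s}),
\end{equation}
where $\mu_{x,s}$ is the normalised restriction of $\mu$ to $B(x,s)$.

Put $\lambda=c\epsilon^{3/2}/4$ and $s_n=\epsilon\lambda^n$. Let $(\omega_n)$ be the Markov chain in which $\omega_0$ has law $\mu$ and the step from $\omega_n$ to $\omega_{n+1}$ is made by $P_{s_n}$. Each $\omega_n$ has law $\mu$. Thus $Z=\lim\omega_n$ has law $\mu$, and $|Z-\omega_n|\leq2s_n$. For a unit vector $v$, \eqref{eq:minor} and \eqref{eq:nc} give
\begin{align*}
\mathrm{Var}(v\cdot\omega_{n+1}|\F_n)&=\frac12\iint(v\cdot(y-y'))^2P_{s_n}(\omega_n,dy)P_{s_n}(\omega_n,dy')\\
&\geq c^2\int(v\cdot(y-\omega_n))^2\,d\mu_{\omega_n,s_n}(y)\geq c^2\epsilon^3s_n^2=(4\lambda s_n)^2.
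\end{align*}
Since $|Z-\omega_{n+1}|\leq2\lambda s_n$, the conditional standard deviation of $v\cdot Z$ is at least $2\lambda s_n$. So \eqref{eq:reg} holds with $r_n=4s_n$ and $K=2/\lambda$.
\end{proof}

The next lemma is a sublevel set estimate. Similar estimates for absolutely decaying doubling measures appear in \cite{KLW}.

\begin{lemma}\label{lem:sub}
Let $(\omega,Z)$ be $K$-regular. Let $l\geq1$, and let $\mathcal C$ be a compact subset of $C^l(\overline B(\tau_0,3\delta))$. Suppose that for some $|\beta|\leq l$ and $c>0$ we have $|\partial^\beta f|\geq c$ on this ball for all $f\in\mathcal C$. Then there exists $a>0$ such that
$$\P\big(Z\in\overline B(\tau_0,\delta),\ |f(Z)|\leq\kappa\big)\ll\kappa^a$$
for all $f\in\mathcal C$ and $\kappa>0$. The constants depend on the disintegration only through $K$ and $r_0$.
\end{lemma}

\begin{proof}
We first prove the following claim. Fix $\omega_0,\ldots,\omega_n$, and suppose that $|\nabla f-v|\leq|v|/(4K)$ on $\overline B(z_n,r_n)$ for some $v\neq0$. Then
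\begin{equation}\label{eq:claim}
\P\big(|f(Z)|\leq s|v|r_n\,\big|\,\F_n\big)\ll s^{a_0}\qquad(s>0),
\end{equation}
where $a_0>0$ and the implied constant depend only on $K$.

We may assume $|v|=1$, so that $f$ is $2$-Lipschitz on the ball. Let $j\geq n$, and let $Z,Z'$ be conditionally independent copies given $\F_j$. By \eqref{eq:reg}, $(v\cdot(Z-Z'))^2$ is at most $4r_j^2$ and has conditional mean at least $2r_j^2/K^2$. So $|v\cdot(Z-Z')|\geq r_j/K$ with conditional probability at least $1/(4K^2)$. On this event $|f(Z)-f(Z')|\geq r_j/(2K)$. Fixing an integer $m$ with $2^m>20K$, we deduce that
$$\P\big(|f(Z)|\leq5r_{j+m}\,\big|\,\F_j\big)\leq1-1/(8K^2).$$
The event $A_j=\{|f(z_j)|\leq3r_j\}$ lies in $\F_j$. It contains $\{|f(Z)|\leq r_j\}$ and is contained in $\{|f(Z)|\leq5r_j\}$. Hence $\P(A_{j+m}|\F_j)\leq1-1/(8K^2)$. If $s\leq K^{-im}$, the event in \eqref{eq:claim} is contained in $A_{n+m}\cap\cdots\cap A_{n+im}$. Its conditional probability is therefore at most $(1-1/(8K^2))^i$, which proves the claim.

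We now induct on $|\beta|$, and may assume that $\kappa$ is small. The case $\beta=0$ is trivial. If $|\beta|=1$, fix $n$ so large that $r_n\leq\delta$ and each $\nabla f$ varies by at most $c/(4K)$ on balls of radius $r_n$. Then apply \eqref{eq:claim} with $v=\nabla f(z_n)$ whenever $\overline B(z_n,r_n)$ meets $\overline B(\tau_0,\delta)$.

Suppose that $|\beta|\geq2$. The inductive hypothesis, applied to a first derivative of $f$, bounds the probability that $Z\in\overline B(\tau_0,\delta)$ and $|\nabla f(Z)|\leq\kappa^{1/3}$ by a power of $\kappa$. Choose $n$ with $r_n$ comparable to a small multiple of $\kappa^{1/3}$. Suppose that $\overline B(z_n,r_n)$ contains a point $z\in\overline B(\tau_0,\delta)$ with $|\nabla f(z)|>\kappa^{1/3}$. As $\mathcal C$ is bounded in $C^2$, the claim applies with $v=\nabla f(z)$ and $s=\kappa/(|v|r_n)\ll\kappa^{1/3}$. This bounds the remaining probability.
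\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:ifs}}
We begin with an inequality at a single scale, and then sum it over the scales of a regular disintegration. Informally, it says that if $Y$ is obtained from $X$ by a non-degenerate random displacement, and neither $X$ nor $Y$ reveals much about that displacement, then the law of $Y$ is nearly flat at the scale of the displacement.

\subsection{An inequality at one scale}
\begin{lemma}\label{lem:local}
Let $\nu$ be a probability measure on $\overline B(0,1)\subset\R^k$ with mean zero and covariance $\Sigma\geq K^{-2}I$. Let $X,Y\in\R^d$ and $U\in\overline B(0,1)\subset\R^k$ be random vectors, and let $X'\in\R^d$ be a Borel function of $X$. Let $0\leq\eta\leq1$ and let $B:\R^d\to\M$ be $\eta$-Lipschitz. Suppose that almost surely
$$|Y-X'-B(X')U|\leq\eta.$$
Put $W_X=\mathcal W(\mathrm{law}(U|X),\nu)$ and $W_Y=\mathcal W(\mathrm{law}(U|Y),\nu)$, and let $\rho$ be the law of $Y$. Then for all $R\geq4$,
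$$\I(\rho*g_R)\leq C_dK^4\Big(\E W_X^2+\E W_Y^2+\eta^2+R^{-2}\I(\rho*g_{R/2})\Big).$$
\end{lemma}

\begin{proof}
Write $g=g_R$ and $\sigma=\rho*g$, so that $\sigma(x)=\E g(x-Y)$. Define
$$v(x)=\int u\,\sigma(x+B(x)u)\,d\nu(u).$$
We show first that $v$ is small, and then that it is close to $\Sigma B^T\nabla\sigma$.

Put
$$H(z)=\sup_{|y|\leq3}\big(g(z+y)+(4+|z|)|\nabla g(z+y)|\big).$$
If $z=Rw$ and $|y|\leq3$, then $g(z+y)\leq e^{|w|}g(z)$ and $|\nabla g(z+y)|\leq R^{-1}(1+|w|)g(z+y)$. Hence $H(z)\leq2(1+|w|)^2e^{|w|}g(z)$, and $\int H^2/g\leq C_d$.

Fix $x$, and note that $|Y-X'|\leq3$. Since $X'$ is a function of $X$ and $|\E[U|X]|\leq W_X$,
$$\big|\E[Ug(x-X')]\big|\leq\E[W_XH(x-Y)].$$
The vectors $Y-X'$ and $B(x)U$ have length at most $3$, and they differ by at most $\eta(1+|x-X'|)\leq\eta(4+|x-Y|)$. Therefore
$$\big|\E[Ug(x-X')]-\E[Ug(x-Y+B(x)U)]\big|\leq\eta\,\E H(x-Y).$$
The map $u\mapsto ug(x-Y+B(x)u)$ is $H(x-Y)$-Lipschitz on the unit ball. Conditioning on $Y$, we get
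$$\big|\E[Ug(x-Y+B(x)U)]-v(x)\big|\leq\E[W_YH(x-Y)].$$
Adding these estimates and applying the Cauchy--Schwarz inequality gives
$$|v(x)|^2\leq\sigma(x)\,\E\left[(W_X+W_Y+\eta)^2\frac{H(x-Y)^2}{g(x-Y)}\right].$$
Consequently
\begin{equation}\label{eq:v}
\int\frac{|v|^2}{\sigma}\leq C_d\,\E(W_X+W_Y+\eta)^2.
\end{equation}

As $\nu$ has mean zero, the mean value theorem gives
$$|v(x)-\Sigma B(x)^T\nabla\sigma(x)|\leq2\,e(x),\qquad e(x):=\sup_{|y|\leq2}|\nabla\sigma(x+y)-\nabla\sigma(x)|.$$
Write $\sigma=\tilde\sigma*\tilde g$, where $\tilde\sigma=\rho*g_{R/2}$ and $\tilde g=g_{\tilde R}$ with $\tilde R=\sqrt3R/2$. Put $\tilde H(z)=\sup_{|y|\leq2}|\tilde g(z+y)-\tilde g(z)|$. For $z=\tilde Rw$ and $|y|\leq 2$ we have
$$\left|\log\frac{\tilde g(z+y)}{\tilde g(z)}\right|\leq\frac{2}{\tilde R}(1+|w|).$$
Hence $\tilde H(z)\leq2\tilde R^{-1}(1+|w|)e^{1+|w|}\tilde g(z)$, and $\int\tilde H^2/\tilde g\leq C_dR^{-2}$. By the Cauchy--Schwarz inequality,
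$$e^2\leq\big(|\nabla\tilde\sigma|*\tilde H\big)^2\leq\sigma\cdot\left(\frac{|\nabla\tilde\sigma|^2}{\tilde\sigma}*\frac{\tilde H^2}{\tilde g}\right).$$
Therefore
\begin{equation}\label{eq:e}
\int\frac{e^2}{\sigma}\leq C_dR^{-2}\I(\tilde\sigma).
\end{equation}
Finally, $|\nabla\sigma|\leq2K^2|\Sigma B^T\nabla\sigma|\leq2K^2(|v|+2e)$. The lemma follows from \eqref{eq:v} and \eqref{eq:e}.
\end{proof}

\subsection{Summing over scales}
In the next proposition $\omega$ is considered under two laws. The points $z_n$ are always those defined by $\P$.

\begin{prop}\label{prop:entropy}
Let $(\omega,Z)$ be $K$-regular with $r_0=1$. Let $\Q$ be a joint law for $\omega$ and two random vectors $X,Y\in\R^d$, under which $Y$ has a bounded, compactly supported density. For $S\in\{X,Y\}$ put
$$D_S=\E_\Q\, D\big(\Q(\omega\in\cdot\,|S)\,\big\|\,\P\big).$$
Suppose that, for every $n$ and $\Q$-almost every value of $(\omega_0,\ldots,\omega_n)$, there are a Borel map $G:\R^d\to\R^d$ and a $1$-Lipschitz map $B:\R^d\to\M$ such that
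\begin{equation}\label{eq:taylor}
|Y-G(X)-B(G(X))(Z-z_n)|\leq r_n^2
\end{equation}
holds with conditional $\Q$-probability one. Then
$$-h(Y)\leq C(1+D_X+D_Y),$$
where $C$ depends only on $d$ and $K$.
\end{prop}

\begin{proof}
We may assume that $D_X$ and $D_Y$ are finite. Then statements about $\omega$ that hold $\P$-almost surely also hold $\Q$-almost surely. Put $U_n=(Z-z_n)/r_n$ and
$$W_{S,n}=\mathcal W\big(\Q(U_n\in\cdot\,|S,\F_n),\ \P(U_n\in\cdot\,|\F_n)\big).$$
We first show that
\begin{equation}\label{eq:marton}
\sum_{n\geq0}\E_\Q W_{S,n}^2\leq8D_S.
\end{equation}
The argument is a version of Marton's proof of transport inequalities \cite{Marton}.

Let $\delta_j$ be the total variation distance between $\Q(\omega_{j+1}\in\cdot\,|S,\F_j)$ and $\P(\omega_{j+1}\in\cdot\,|\F_j)$. Pinsker's inequality and the chain rule give $\sum_j\E_\Q\delta_j^2\leq D_S/2$. Let $f$ be $1$-Lipschitz, and put $M_j=\E_\P[f(U_n)|\F_j]$ for $j\geq n$. Given $\F_j$, the vector $U_n$ lies in a ball of radius $r_j/r_n\leq2^{n-j}$. Hence $M_j\to f(U_n)$ uniformly, and, given $\F_j$, the variable $M_{j+1}$ lies in an interval of length $2^{n-j+1}$. Since $M_j=\E_\P[M_{j+1}|\F_j]$, it follows that
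$$\big|\E_\Q[M_{j+1}-M_j\,|\,S,\F_j]\big|\leq2^{n-j+1}\delta_j.$$
Summing over $j\geq n$ and taking the supremum over $f$, we obtain
$$W_{S,n}\leq2\sum_{j\geq n}2^{n-j}\,\E_\Q[\delta_j|S,\F_n].$$
By the Cauchy--Schwarz inequality, $\E_\Q W_{S,n}^2\leq8\sum_{j\geq n}2^{n-j}\E_\Q\delta_j^2$. Summing over $n$ proves \eqref{eq:marton}.

Let $\rho$ be the law of $Y$ under $\Q$, and $\rho_n$ its conditional law given $\F_n$. For a constant $R\geq4$ to be chosen, put
$$J_n=r_n^2\,\E_\Q\,\I(\rho_n*g_{Rr_n}).$$
Note that $J_n\leq d/R^2$. By convexity of $\I$, and because $r_n/K\leq r_{n+1}\leq r_n/2$,
\begin{equation}\label{eq:next}
r_n^2\,\E_\Q\,\I(\rho_n*g_{Rr_n/2})\leq r_n^2\,\E_\Q\,\I(\rho_{n+1}*g_{Rr_{n+1}})\leq K^2J_{n+1}.
\end{equation}
Condition on $\F_n$ and apply Lemma \ref{lem:local} to $X$, $Y/r_n$ and $U_n$. We take $X'=G(X)/r_n$, the matrix function $x\mapsto B(r_nx)$, the constant $\eta=r_n$, and $\nu=\P(U_n\in\cdot\,|\F_n)$. The hypotheses hold by \eqref{eq:reg} and \eqref{eq:taylor}. Taking expectations and using \eqref{eq:next} gives
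$$J_n\leq C_dK^4\Big(\E_\Q W_{X,n}^2+\E_\Q W_{Y,n}^2+r_n^2+K^2R^{-2}J_{n+1}\Big).$$
Choose $R=R(d,K)$ so that the coefficient of $J_{n+1}$ is at most $1/2$. Summing over $n<m$ and using \eqref{eq:marton}, we find that
$$\sum_{n<m}J_n\leq2C_dK^4(8D_X+8D_Y+2)+J_m.$$
As $J_m\leq d/R^2$, this shows that $\sum_nJ_n\ll1+D_X+D_Y$.

It remains to apply de Bruijn's identity, together with the monotonicity and convexity of $\I$:
$$-h(Y)\leq h(\rho*g_R)-h(\rho)\leq\sum_{n\geq0}\frac{R^2r_n^2}{2}\,\I(\rho*g_{Rr_{n+1}})\leq\frac{R^2K^2}{2}\sum_{n\geq0}J_{n+1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
All constants in this subsection depend only on $\gamma$, $\psi$ and $\epsilon$. Fix $(x_0,t_0)\in\supp(\psi)$, and let $N$, $\Gamma=\Gamma_N$, $\Delta$ and $\beta$ be as in the definition of curvature. Put
$$\mathcal D_s=\overline B(x_0,s)\times\overline B(\tau_0,s).$$
Since $\Gamma(x,\tau_0)=x$, we can choose $\delta>0$ so that $\Gamma$ is $C^{l+1}$ near $\mathcal D_{3\delta}$ and
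\begin{equation}\label{eq:local}
\|\partial_x\Gamma-I\|\leq1/2,\qquad|\partial_\tau^\beta\Delta|\gg1\qquad\text{on }\mathcal D_{3\delta}.
\end{equation}
By Proposition \ref{prop:dis}, the measure $\nu=\mu^{2N}$ has a $K$-regular disintegration $(\omega,Z)$. From now on the parameter space is $\R^{2Nk}$. For a Borel set $E\subset\R^d$ and $0<\kappa\leq1$ put
$$\Lambda_\kappa(E)=(\mathrm{Leb}\times\nu)\big\{(x,\tau)\in\mathcal D_\delta:\ x\in E,\ \Gamma(x,\tau)\in E,\ |\Delta(x,\tau)|\geq\kappa\big\}.$$
The point of the next lemma is that $\theta$ does not depend on $\kappa$.

\begin{lemma}\label{lem:good}
There exists $\theta>0$ such that $\Lambda_\kappa(E)\ll\kappa^{-2d-1}|E|^{1+\theta}$ for all $E$ and $\kappa$.
\end{lemma}

\begin{proof}
We may assume that $0<|E|<\infty$. Let $c_0<\min(\delta,r_0)$ be a small constant. Let $m$ be the least integer with $r:=r_m\leq c_0\kappa$, so that $r\geq c_0\kappa/K$. Cover $\overline B(x_0,\delta)$ by $O(\kappa^{-d})$ closed balls of radius $r$. Fix one of these balls, $A$, and fix a value of $(\omega_0,\ldots,\omega_m)$. Let $\P'$ be the conditional law of $\omega$, and put $A'=\overline B(z_m,r)$. Then $Z$ and all $z_n$ with $n\geq m$ lie in $A'$ almost surely.

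This choice contributes to $\Lambda_\kappa(E)$ only if $A\times A'$ contains a point $(x_1,\tau_1)\in\mathcal D_\delta$ with $|\Delta(x_1,\tau_1)|\geq\kappa$. Assume that it does. Then $A\times A'\subset\mathcal D_{3\delta}$. Put
$$\mathcal S=\{(x,\omega):x\in E\cap A,\ \Gamma(x,Z)\in E\},\qquad\Lambda=(\mathrm{Leb}\times\P')(\mathcal S).$$
It suffices to prove that
\begin{equation}\label{eq:piece}
\Lambda\ll\kappa^{-d-1}|E|^{1+\theta},
\end{equation}
since we may then sum over $A$ and integrate over $(\omega_0,\ldots,\omega_m)$. Assume that $\Lambda>0$. Let $(X,\omega)$ be distributed according to the normalised restriction $\Q$ of $\mathrm{Leb}\times\P'$ to $\mathcal S$.

Put $B_0=\partial_\tau\Gamma(x_1,\tau_1)$ and $L=(B_0B_0^T)^{-1/2}$. The Cauchy--Binet formula gives $\det(B_0B_0^T)\geq\kappa^2$, and $\|B_0\|\ll1$. Hence
$$\det L\leq\kappa^{-1},\qquad\|L\|\ll\kappa^{-1},\qquad\|L^{-1}\|\ll1,$$
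and the rows of $LB_0$ are orthonormal. We will apply Proposition \ref{prop:entropy} to $X$ and
$$Y=r^{-1}L\,\Gamma(X,Z).$$
The disintegration is that of $Z/r$ under $\P'$, which is $K$-regular with scales $r_n/r$, $n\geq m$.

Let us check \eqref{eq:taylor}. Fix $n\geq m$ and $\omega_0,\ldots,\omega_n$. For $x\in A$ put
$$G(x)=r^{-1}L\,\Gamma(x,z_n),\qquad B(G(x))=L\,\partial_\tau\Gamma(x,z_n).$$
By \eqref{eq:local}, $|x-x'|\ll r|G(x)-G(x')|$ for $x,x'\in A$. So $B$ is well defined on $G(A)$, with Lipschitz constant $O(r/\kappa)=O(c_0)$. Its values are within $O(c_0)$ of $LB_0$. By Taylor's theorem,
$$\left|Y-G(X)-B(G(X))\frac{Z-z_n}{r}\right|\ll\frac{r_n^2}{r\kappa}\leq c_0\Big(\frac{r_n}r\Big)^2.$$
The implied constants here do not depend on $c_0$. We choose $c_0$ so small that this error is at most $(r_n/r)^2$ and that, in the Hilbert--Schmidt norm, $B$ is $1$-Lipschitz with values in the closed ball of radius $1/2$ about $LB_0$. That ball is contained in $\M$. Extend $B$ to $\R^d$ by Kirszbraun's theorem, and compose with the nearest point projection onto the ball. This verifies \eqref{eq:taylor}.

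We now estimate the entropies. The density of $(X,\omega)$ with respect to $\mathrm{Leb}\times\P'$ equals $1/\Lambda$ on $\mathcal S$, and $X\in E$. Therefore
$$D_X=\log(1/\Lambda)+h(X)\leq\log(|E|/\Lambda).$$
By \eqref{eq:local}, the density of $(\Gamma(X,Z),\omega)$ is at most $2^d/\Lambda$, and $\Gamma(X,Z)\in E$. As $Y$ is an invertible linear image of $\Gamma(X,Z)$, it has a bounded, compactly supported density, and
$$D_Y\leq\log(2^d|E|/\Lambda),\qquad h(Y)\leq\log\big(r^{-d}\det L\cdot|E|\big)\leq\log\big(\kappa^{-d-1}|E|\big)+O(1).$$
Proposition \ref{prop:entropy} now gives
$$-\log\big(\kappa^{-d-1}|E|\big)\leq2C\log(|E|/\Lambda)+O(1),$$
where $C\geq1$ depends only on $d$ and $K$. With $\theta=1/(2C)$ this says that $\Lambda\ll|E|(\kappa^{-d-1}|E|)^\theta$, which implies \eqref{eq:piece}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $T_\mu f$ are supported in a fixed compact set, so we are free to decrease $q$. By a partition of unity we may therefore assume that $\psi\geq0$ is supported in an arbitrarily small neighbourhood of $(x_0,t_0)$. Write $T=T_\mu$. Its adjoint is
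$$T^*f(y)=\int f(\gamma_s^{-1}y)\,\psi(\gamma_s^{-1}y,s)\,|\det D\gamma_s^{-1}(y)|\,d\mu(s),$$
where the integrand is zero outside the domain of the local inverse. Hence
$$(TT^*)^Nf(x)=\int f(\Gamma(x,\tau))\,w(x,\tau)\,d\nu(\tau),$$
where $0\leq w\ll1$. If the support of $\psi$ is small enough, then $w$ vanishes outside $\mathcal D_\delta$.

Let $0<|E|\leq1$. We split the integral according to whether $|\Delta|<\kappa$. To the first part we apply Lemma \ref{lem:sub}, with the compact family $\{\Delta(x,\cdot):x\in\overline B(x_0,\delta)\}$. To the second we apply Lemma \ref{lem:good}. This gives
$$\big\langle(TT^*)^N1_E,1_E\big\rangle\ll\kappa^a|E|+\kappa^{-2d-1}|E|^{1+\theta}.$$
For $\kappa=|E|^{\theta/(a+2d+1)}$ the right hand side is $2|E|^{1+\theta'}$, where $\theta'=a\theta/(a+2d+1)\in(0,1)$.

The operator $TT^*$ is bounded and positive semidefinite on $L^2$. Jensen's inequality for its spectral measure gives $\langle TT^*u,u\rangle^N\leq\langle(TT^*)^Nu,u\rangle$ for every unit vector $u$. Taking $u=|E|^{-1/2}1_E$, we conclude that
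\begin{equation}\label{eq:restricted}
\|T^*1_E\|_2\ll|E|^{\frac12+\frac{\theta'}{2N}}.
\end{equation}

Choose $p<2$ with $p(\frac12+\frac{\theta'}{2N})>1$, and let $\|f\|_p=1$. The part of $f$ where $|f|\leq1$ has $L^2$ norm at most $1$. For $j\geq0$ the set $\{2^j<|f|\leq2^{j+1}\}$ has measure at most $2^{-jp}$. Since $T^*$ preserves positivity, \eqref{eq:restricted} gives
$$\|T^*f\|_2\ll1+\sum_{j\geq0}2^{j}\,2^{-jp(\frac12+\frac{\theta'}{2N})}\ll1.$$
By duality, $T$ is bounded from $L^2$ to $L^q$ with $q=p/(p-1)>2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ifs}}
Write $\mu=\int\mu_\omega\,d\P(\omega)$ as in Theorem \ref{thm:baker}. Choose $\epsilon\leq1/2$ with $C\epsilon^\alpha\leq1/2$. Then almost every $\mu_\omega$ is supported in $\supp(\mu)$ and is $\epsilon$-non-concentrated. The constants in Theorem \ref{thm:main} depend on the measure only through $\epsilon$. So Minkowski's inequality gives
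$$\|T_\mu f\|_q\leq\int\|T_{\mu_\omega}f\|_q\,d\P(\omega)\ll\|f\|_2.\eqno\square$$

\section{Two examples}\label{sec:examples}
Our first example answers the fourth problem of Algom and Orponen. It also shows that in Theorem \ref{thm:main} we cannot replace \eqref{eq:nc} by a Frostman condition, or even by polynomial Fourier decay.

\begin{example}
We construct a probability measure $\mu$ on $[1/2,1]$ with $|\widehat\mu(\xi)|\ll|\xi|^{-1/6}$ whose image $\sigma$ under $t\mapsto(t,t^2)$ is not flattening. The decay implies that $\mu$ itself is flattening.

Let $\chi\geq0$ be a non-zero smooth function supported in $(1/2,1)$. For $j\geq1$ put $M=2^j$, let $K_M(u)=\sum_{|m|<M}(1-|m|/M)e^{2\pi imu}\geq0$ be the Fej\'er kernel, and define
$$d\mu_j(t)=\chi(t)K_M(M^2t^2)\,dt.$$
For $0<|m|<M$, van der Corput's lemma shows that $\int\chi(t)e^{2\pi i(mM^2t^2-\xi t)}dt$ is $O(|m|^{-1/2}M^{-1})$ for all $\xi$, and is $O(|\xi|^{-1})$ for $|\xi|\geq4M^3$. Hence
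$$|\widehat{\mu_j}(\xi)|\ll|\widehat\chi(\xi)|+M^{-1/2}\quad\text{for all }\xi,\qquad|\widehat{\mu_j}(\xi)|\ll M/|\xi|\quad\text{for }|\xi|\geq4M^3.$$
So $|\widehat{\mu_j}(\xi)|\ll(1+|\xi|)^{-1/6}$ uniformly in $j$. Let $\mu$ be the normalisation of $\sum_jj^{-2}\mu_j$.

We have $K_M\gg M$ within distance $1/(2M)$ of the integers. So, for large $j$, the measure $\mu$ gives mass $\gg j^{-2}$ to the set of $t$ with $\mathrm{dist}(t^2,M^{-2}\mathbb Z)\leq M^{-3}$. Fix $n$, and allow constants to depend on it. Then $\sigma^{*n}$ gives mass $\gg j^{-2n}$ to
$$E=\{(x,y)\in[0,n]^2:\mathrm{dist}(y,M^{-2}\mathbb Z)\leq nM^{-3}\}.$$
Put $R=M^3$. The $R^{-1}$-neighbourhood of $E$ has area $O(1/M)$. Let $\varphi\geq0$ be a Schwartz function on $\R^2$ with $\varphi\geq1$ on the unit ball and $\widehat\varphi$ supported in the unit ball, and put $\varphi_R=R^2\varphi(R\,\cdot)$. The integral of $\sigma^{*n}*\varphi_R$ over this neighbourhood is $\gg j^{-2n}$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
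$$\int_{B(0,R)}|\widehat\sigma|^{2n}\gg\|\sigma^{*n}*\varphi_R\|_2^2\gg j^{-4n}M\gg R^{1/3}(\log R)^{-4n}.$$
As this holds for every $n$, the measure $\sigma$ is not flattening. By the proof of Theorem \ref{thm:flat}, it is not $L^p$-improving either.
\end{example}

\begin{example}
The exponent in \eqref{eq:flat} cannot decay faster than exponentially in $n$. Let $\sigma$ be the Cantor--Lebesgue measure, so that $|\widehat\sigma(\xi)|=\prod_{i\geq1}|\cos(2\pi\xi/3^i)|$. Let $S\subset\{0,\ldots,m-1\}$ and $\xi=u+\sum_{j\in S}3^j$, where $0\leq u\leq1/2$.

The fractional parts $f_i$ of $\xi/3^i$ lie in $[0,1/6]\cup[1/3,1/2]$. So $|\cos(2\pi f_i)|\geq e^{-Cf_i}$ for an absolute constant $C$. Moreover $\sum_if_i=(\#S+u)/2$. Summing over $S$, we obtain
$$\int_0^{3^m}|\widehat\sigma|^{2n}\geq\tfrac12e^{-Cn}(1+e^{-Cn})^m.$$
Thus the best exponent of $R$ in \eqref{eq:flat} is at least $\log_3(1+e^{-Cn})$.
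\end{example}

\end{document}
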